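\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\Sp}{\mathrm{Sp}}

\title{Sparse Approximation of Random Walks in Logarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a deterministic logarithmic-space algorithm that takes an undirected graph on $n$ vertices and an arbitrary walk length $r$, and outputs a graph with $O(n(\eps^{-2}\log n)^{1+\alpha})$ edges that $\eps$-spectrally approximates the $r$-step random walk. Here $\alpha>0$ is any constant and $\eps$ may be inverse polylogarithmic. For constant $\eps$, a second algorithm reaches the optimal $O(n/\eps^2)$ edges in nearly logarithmic space. Even for $r=1$, deterministic algorithms in comparable space were only known to achieve $n^{1+\Omega(1)}$ edges.

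Both algorithms rest on an explicit form of the localization of electrical flows. The first combines it with Trevisan's extractor and with the recent theorem $\mathbf{L}=\mathbf{BPL}$, without which it loses a doubly logarithmic factor in space. The second combines it with a discrepancy walk that takes very few steps, and does not use that theorem.
\end{abstract}

\section{Introduction}

A random walk can be simulated with one pointer and one counter, so approximating it without randomness is a basic test for deterministic small-space algorithms. Murtagh, Reingold, Sidford, and Vadhan \cite{MRSV19} studied the following strong form of this task.

\begin{definition}
Let $G$ be an undirected multigraph with adjacency matrix $A$ and degree matrix $D$, and let $M=D^{-1/2}AD^{-1/2}$. An \emph{$\eps$-approximation of the $r$-step walk} on $G$ is an undirected multigraph $\tilde G$, with degrees proportional to those of $G$, whose normalized Laplacian $\tilde L$ satisfies
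\[
(1-\eps)(I-M^r)\preceq \tilde L\preceq(1+\eps)(I-M^r).
\]
It is output as a list of distinct edges with multiplicities in binary. Its \emph{size} is the number of distinct edges.
\end{definition}

Their main theorem constructs such a graph in space $O(\log N+\log r\cdot\log(1/\eps)+\log r\cdot\log\log r)$, where $N$ is the bit length of $G$. Two later results lower this bound. Ahmadinejad et al.\ \cite{AKM20} estimate walk probabilities to high precision, which gives space $O(\log(N/\eps)\log\log(N/\eps))$. OpenAI's proof that $\mathbf L=\mathbf{BPL}$ \cite{Ope26} gives space $O(\log(N/\eps))$. (Lemma~\ref{lem:walk} supplies the routine reduction.)

These algorithms may all output $\Omega(n^2)$ edges. Yet $O(n/\eps^2)$ edges suffice \cite{BSS12}, and randomized algorithms find $O(n\log n/\eps^2)$ edges in nearly linear time \cite{CCL15,MRSV19}. The gap is present already for $r=1$, which is spectral sparsification. There, Doron, Murtagh, Vadhan, and Zuckerman \cite{DMVZ24} obtain $\tilde O(n^{1+2/k}/\eps^2)$ edges in space $O(k\log N+\log N\log\log N)$, so nearly linear size costs about $\log^2N$ space. Marcussen, Pyne, and Rubinfeld \cite{MPR26} obtain $O(n\log n/\eps^2)$ edges in catalytic logspace, and note that the problem was not known to be in deterministic $\mathbf{NC}$ or $\mathbf{SC}$. The equality $\mathbf L=\mathbf{BPL}$ does not directly help, because checking a sampled graph requires reading the random bits many times.

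We show that logarithmic space and nearly linear size can be had together, for every walk length.

\begin{theorem}[Main result]\label{thm:main}
Fix constants $\alpha,\theta>0$. There is a deterministic algorithm that, given an undirected multigraph $G$ on $n$ vertices, an integer $r\ge0$ in binary, and $\eps\in(0,1)$, constructs an $\eps$-approximation of the $r$-step walk on $G$ in space $O(\log(N/\eps))$. The output has size $O(n^{1+\alpha}/\eps^2)$. If $\eps\ge(\log N)^{-\theta}$, it has size
\[
O\big(n\cdot(\eps^{-2}\log n)^{1+\alpha}\big).
\]
\end{theorem}

The first size bound is essentially what \cite{DMVZ24} and \cite{Ope26} give together. The second is new. The theorem uses the preprint \cite{Ope26} as a black box. Without it, our proof gives the same output in space $O(\log(N/\eps)\log\log(N/\eps))$.

Our second result reaches the optimal size, and is independent of \cite{Ope26}.

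\begin{theorem}\label{thm:linear}
There is a deterministic algorithm that, on the same input, constructs an $\eps$-approximation of the $r$-step walk of size $O(n/\eps^2)$ in space $\log N\cdot\poly(\log\log N,1/\eps)$.
\end{theorem}

The ideal statement would give size $O(n/\eps^2)$ in space $O(\log(N/\eps))$, and we do not prove it. For constant $\eps$, Theorem~\ref{thm:main} misses it by a factor $\log^{1+\alpha}n$ in size, and Theorem~\ref{thm:linear} by a factor $\poly(\log\log N)$ in space.

Our starting point is leverage-score sampling \cite{SS11}. Derandomizing it in small space raises three difficulties.
\begin{enumerate}
\item The error of a sample is certified by a trace moment of order about $\log n$, and bounded independence needs about $\log^2n$ random bits to control it. We represent the edges by vectors whose \emph{absolute values} still form a matrix of polylogarithmic norm. The moments then have small Fourier $\ell_1$-norm, so small-bias spaces fool them. They can also be estimated by a random walk.
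\item Small-bias sampling from a dense graph needs $\log\log n$ rounds, each with its own logarithmic seed. To avoid this, we prune pairwise independent samples until each has polylogarithmic norm. We then choose polylogarithmically many of them with Trevisan's extractor.
\item Linear size needs an adaptive process, and each adaptive step costs logarithmic space. We give a discrepancy walk with only $\poly(\log\log N,1/\eps)$ steps. Moments of low order control all but a tiny fraction of the eigenvalues, and matrix concentration controls the rest.
\end{enumerate}

The representation in item 1 is a form of the localization of electrical flows, discovered by Schild, Rao, and Srivastava \cite{SRS18} and sharpened by Gurel-Gurevich, Nachmias, and Sachdeva \cite{GNS26}. Its entropy proof is in the spirit of \cite{BDKY15,GNS26}. What we add is an explicit, efficiently computable certificate for the norm bound. Testing sparsifiers by trace moments comes from \cite{DMVZ24}, and sampling in rounds of growing independence comes from \cite{CRSW13}. The sampler in item 2 is Trevisan's construction \cite{Tre01} with weak designs \cite{RRV02}. Its validity for matrices corresponds to its security against quantum side information \cite{DPVR12}; see \cite{XZ25,CW26} for matrix samplers in general. Sparsification by repeated partial coloring is due to Reis and Rothvoss \cite{RR20} and was derandomized in polynomial time in \cite{LWZ25}. Our moving barrier follows \cite{BSS12}.

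\section{Preliminaries}

\subsection{Spectral Graph Theory}
The input $G$ is a list of edges and has no isolated vertices, so $n$ and all degrees are at most $N$. A loop adds one to a degree. We write $X\approx_\eps Y$ for $(1-\eps)Y\preceq X\preceq(1+\eps)Y$. A chain of approximations whose errors sum to $\eps\le1/2$ has error at most $2\eps$. The norm $\|\cdot\|$ is spectral, $|X|$ is the entrywise absolute value, and $\log$ has base two.

A \emph{$W$-bounded graph} $H$ has $n\le W$ vertices, $m$ distinct edges, no loops, and positive integer weights $w_e$ of total at most $W$. Its Laplacian is $L_H=\sum_ew_e\partial_e\partial_e^T$, where $\partial_e=1_u-1_v$ for $e=\{u,v\}$. We use the standard fact that when all weights are at least one, the nonzero eigenvalues of a Laplacian are at least $1/n^2$.

An \emph{$\eps$-sparsifier} of $H$ is a reweighted subgraph $H'$ with $L_{H'}\approx_\eps L_H$. Taking traces shows that its total weight is at most $2W$. If its weights are fractions, we clear the common denominator before processing it further, and record that factor. We may assume that $n$ and $W$ exceed any fixed constant, that $m\ge n$, and that error parameters are powers of two no smaller than $1/W$.

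\begin{proposition}\label{prop:ineq}
Let $\xi_e,\xi'_e$ be independent uniform signs.
\begin{enumerate}
\item \textup{(Bernstein \cite{Tro12})} Let $X_e$ be independent, centered, symmetric matrices on a space of dimension at most $n$, with $\|X_e\|\le1/\Lambda$ and $\|\sum_e\Ex X_e^2\|\le1/\Lambda$. Then $\Pr[\|\sum_eX_e\|\ge y]\le2n\exp(-\Lambda y^2/(2+y))$.
\item \textup{(Khintchine \cite{Tro16})} Let $X=\sum_e\xi_eB_e$. If $\sum_eB_eB_e^T$ and $\sum_eB_e^TB_e$ both have rank at most $n$ and norm at most $\nu$, then $\Ex\tr(X^TX)^k\le n(k\nu)^k$.
\item \textup{(Decoupling \cite[Section 6.1]{Ver18})} For matrices $B_{ee'}$ and convex $\phi$,
\[
\Ex\,\phi\Big(\sum_{e\ne e'}\xi_e\xi_{e'}B_{ee'}\Big)\le\Ex\,\phi\Big(4\sum_{e,e'}\xi_e\xi'_{e'}B_{ee'}\Big).
\]
\end{enumerate}
\end{proposition}

\subsection{Space Bounded Computation}
We count work space only; the input is read-only and the output is write-only. A composition of $t$ functions, each computable in space $s$ and with all intermediate strings of length $2^{O(s)}$, is computable in space $O(ts)$. Iterated sums and products of rationals, and division, are in logspace \cite{HAB02}. Hence repeated squaring computes the $k$th power of a rational matrix of bit length $\poly(W)$ exactly in space $O(\log W\log 2k)$, for $k\le\poly(W)$.

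\begin{theorem}[\cite{AKM20}]\label{thm:akm}
Given an undirected multigraph of bit length $\poly(W)$ and $r\le\poly(W)$, the $r$-step transition probabilities can be computed to within $1/\poly(W)$ in deterministic space $O(\log W\log\log W)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Ope26}}]\label{thm:bpl}
Fix a randomized polynomial-time logspace machine. Its acceptance probability on an input of length $W$ can be computed to within $2^{-q}$ in deterministic space $O(\log W+q)$.
\end{theorem}

We prove our results with and without Theorem~\ref{thm:bpl} at once. Put $\Sp(W)=\log W$ if it is used, and $\Sp(W)=\log W\log\log W$ if not. In both cases the task in Theorem~\ref{thm:akm} takes space $O(\Sp(W))$.

\subsection{Small-Bias Spaces}
A distribution on $\{\pm1\}^t$ is \emph{$\eta$-biased} if every nonempty product of coordinates has expectation at most $\eta$ in absolute value. Such distributions can be generated with seed length and space $O(\log(t/\eta))$ \cite{NN93,AGHP92}. Multiplying coordinatewise by an independent string of pairwise independent uniform signs keeps these bounds and makes the output exactly pairwise independent.

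For a polynomial $f$ in the signs, let $\|f\|_1$ be the sum of the absolute values of its Fourier coefficients. This norm is submultiplicative. Replacing uniform signs by $\eta$-biased ones changes $\Ex f$ by at most $\eta\|f\|_1$.

\section{Localized Edge Vectors and Trace Tests}

Sparsification is usually analyzed through the vectors $\sqrt{w_e}L^{\dagger/2}\partial_e$. We replace $L^{\dagger/2}$ by a row of resolvents, one for each scale. This loses a constant factor and gains the factorization in part 3 below.

\begin{theorem}\label{thm:frame}
Let $H$ be $W$-bounded with Laplacian $L$. In space $O(\Sp(W))$ one can compute a matrix $V\in\R^{n\times d}$ with $d=O(n\log W)$, and numbers $a_{ez}\ge0$ and $b_{ez}>0$, all rationals with $O(\log W)$ bits, with the following properties. Put
\[
c_e=\sqrt{w_e}\,V^T\partial_e,\qquad Z(x)=\sum_ex_ec_ec_e^T\quad(x\in\R^m).
\]
\begin{enumerate}
\item $\sum_ec_ec_e^T\preceq I$, and the $c_e$ span a space of dimension at most $n$. Hence $\sum_e\|c_e\|^2\le n$.
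\item If $x_e\ge-1$ for all $e$ and $\|Z(x)\|\le\delta$, then the weights $w_e(1+x_e)$ give a $5\delta$-sparsifier.
\item $c_e(z)^2=a_{ez}b_{ez}$, $\ \sum_za_{ez}\le1$, and $\sum_eb_{ez}\le K$, where $K=O(\log^2W)$.
\end{enumerate}
\end{theorem}

The matrices $c_ec_e^T$ are rational, and our algorithms use the $c_e$ only through them.

\begin{proof}
For the $J=O(\log W)$ integers $j$ with $|j|\le\lceil\log W\rceil+1$, let $R_j=(I+4^jL)^{-1}$. Let $V_*$ be the block row of the matrices $2^jR_j$.

Let $D_0$ be a power of two in $[W,2W)$. Then $P=I-L/D_0$ is the transition matrix of a regular undirected multigraph, and
\[
R_j=(1-\zeta)\sum_{i\ge0}\zeta^iP^i,\qquad\zeta=\frac{4^jD_0}{1+4^jD_0}.
\]
So $R_j$ is symmetric and stochastic, and each row is positive exactly on one connected component. Truncating the series, we compute $R_j$ and $V_*$ to any accuracy $1/\poly(W)$ in space $O(\Sp(W))$. Let $V$ be a sufficiently accurate dyadic approximation of $V_*$.

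\emph{Parts 1 and 2.} On an eigenvector of $L$ with eigenvalue $\lambda>0$, the matrix $L^{1/2}V_*V_*^TL^{1/2}$ acts as $\sum_j4^j\lambda/(1+4^j\lambda)^2$. Since $\lambda\in[W^{-2},2W]$, some $4^j\lambda$ lies in $[1/2,2]$, so the sum is at least $2/9$. The function $e^y/(1+e^y)^2$ is unimodal with maximum $1/4$ and integral $1$, so the sum is at most $1/4+1/\ln4<0.98$. Thus $U=L^{1/2}V$ satisfies $\Pi/5\preceq UU^T\preceq\Pi$, where $\Pi$ projects onto the image of $L$.

Part 1 follows from $\sum_ec_ec_e^T=U^TU$. For part 2, let $Y=L^{\dagger/2}(\sum_ex_ew_e\partial_e\partial_e^T)L^{\dagger/2}$. Then $Z(x)=U^TYU$, so $\|Y\|\le5\|Z(x)\|$.

\emph{Part 3.} Fix $j$, and write $t=4^j$ and $R=R_j$. Let $\rho_u$ be row $u$ of $R$, and let $h(u)\le\ln n$ be its entropy. Sums over $z$ below range over the relevant component. For adjacent $u,v$,
\[
\mathrm{KL}(\rho_v\|\rho_u)=h(u)-h(v)+\sum_z(\rho_u(z)-\rho_v(z))\ln\rho_u(z).
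\]
Multiply by $tw_{uv}$, sum over $v$, and use $tLR=I-R$. This gives
\[
t\sum_vw_{uv}\,\mathrm{KL}(\rho_v\|\rho_u)=t(Lh)(u)+\ln\rho_u(u)+h(u)\le\big((I+tL)h\big)(u).
\]
Applying the nonnegative matrix $R$ to both sides, we get for \emph{every} vertex $z$
\begin{equation}\label{eq:entropy}
t\sum_u\rho_u(z)\sum_vw_{uv}\,\mathrm{KL}(\rho_v\|\rho_u)\le h(z)\le\ln n.
\end{equation}
For $e=\{u,v\}$ define
\[
\Delta_e=\sum_z\frac{(\rho_u(z)-\rho_v(z))^2}{\rho_u(z)+\rho_v(z)},\qquad\beta_{e,(j,z)}=tw_e\Delta_e\,(\rho_u(z)+\rho_v(z)).
\]
We have $\Delta_e\le2\sum_z(\sqrt{\rho_u(z)}-\sqrt{\rho_v(z)})^2\le2\,\mathrm{KL}(\rho_v\|\rho_u)$, and likewise with $u,v$ exchanged. So \eqref{eq:entropy} gives $\sum_e\beta_{e,(j,z)}\le2\ln n$. Moreover, $c_e^*=\sqrt{w_e}V_*^T\partial_e$ satisfies $\sum_zc_e^*(j,z)^2/\beta_{e,(j,z)}\le1$ by the definition of $\Delta_e$, reading $0/0$ as $0$.

From now on $z$ indexes all $d=nJ$ columns. The function $(p-q)^2/(p+q)$ is Lipschitz on $p,q\ge0$. We can therefore compute dyadic numbers $b'_{ez}\in[\beta_{ez}+1/W,\ \beta_{ez}+2/W]$. Then $\sum_eb'_{ez}\le2\ln n+2$, and
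\[
\sum_z\frac{c_e(z)^2}{b'_{ez}}\le2J+2W\|c_e-c_e^*\|^2\le2J+1.
\]
Take $b_{ez}=(2J+1)b'_{ez}$ and $a_{ez}=c_e(z)^2/b_{ez}$.
\end{proof}

We use part 3 through the following notion.

\begin{definition}
A symmetric matrix $Z$ is \emph{$\kappa$-dominated} by a nonnegative matrix $P$ if $Z_{zz'}^2\le P_{zz'}P_{z'z}$ for all $z,z'$ and the rows of $P$ sum to at most $\kappa$.
\end{definition}

In this case $\|Z\|\le\kappa$, because $|Z_{zz'}g_zg_{z'}|\le(P_{zz'}g_z^2+P_{z'z}g_{z'}^2)/2$ for every vector $g$. By Cauchy--Schwarz, if $P_i$ dominates $Z_i$ then $\sum_i|\lambda_i|P_i$ dominates $\sum_i\lambda_iZ_i$. The matrix $c_ec_e^T$ is dominated by $(b_{ez}a_{ez'})_{z,z'}$. Consequently
\begin{equation}\label{eq:dom}
Z(x)\text{ is }K\|x\|_\infty\text{-dominated},\qquad\text{and}\qquad\bar Z:=\sum_e|c_e||c_e|^T\text{ has }\|\bar Z\|\le K.
\end{equation}

\begin{lemma}[Trace test]\label{lem:test}
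Suppose we are given a symmetric matrix $Z$ and a matrix $P$ that $\kappa$-dominates it, both of bit length $\poly(W)$, together with $\delta>0$ and $k=O(\log W)$. There is a deterministic test, running in space $O(\Sp(W)+k\log(2+\kappa/\delta))$, that accepts if $\tr Z^{2k}\le\delta^{2k}/2$ and accepts only if $\|Z\|\le\delta$.
\end{lemma}

\begin{proof}
It suffices to estimate $\tr Z^{2k}$ to within $\delta^{2k}/4$. If $\Sp(W)=\log W\log\log W$, we compute it by repeated squaring.

Otherwise, let $d$ be the dimension. For a closed walk $\omega$ of length $2k$, let $Z(\omega)$ and $P(\omega)$ be the products of the entries along it, and let $\bar\omega$ be its reversal. By domination,
\[
f(\omega)=\frac{2Z(\omega)}{P(\omega)+P(\bar\omega)}\in[-1,1],
\]
again with $0/0=0$. Since $f(\omega)=f(\bar\omega)$, we have $\sum_\omega P(\omega)f(\omega)=\tr Z^{2k}$.

Start at a uniformly random index and walk $2k$ steps according to the substochastic matrix $P/\kappa$. Score $f(\omega)$ if the walk survives and closes, and score zero otherwise. The expected score is $\tr Z^{2k}/(d\kappa^{2k})$. Accept with probability $(1+\text{score})/2$.

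Pad the input to length $W'=\poly(W)\cdot(2+\kappa/\delta)^{2k}$. The three running products can be kept in floating point with $O(\log W')$ bits. So a randomized logspace machine carries out this experiment with error $1/\poly(W')$, and Theorem~\ref{thm:bpl} gives the estimate.
\end{proof}

\section{Main Result}

In this section we prove Theorem~\ref{thm:main}.

\subsection{Algorithm Description and Proof Overview}

The algorithm has a constant number of stages. Each randomized choice has a logarithmic seed, and we find a good seed by enumeration and Lemma~\ref{lem:test}. Every stage is run with error a small constant multiple of $\eps$.

\begin{center}
\fbox{\parbox{0.9\textwidth}{
\textbf{Algorithm 1.} Input: $G$, $r$, $\eps$.
\begin{enumerate}
\item Compute a dense $W$-bounded graph $H$ that represents the $r$-step walk, with $W=\poly(N/\eps)$ (Lemma~\ref{lem:walk}).
\item If $\eps\ge(\log N)^{-\theta}$:
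\begin{enumerate}
\item List $\poly(W)$ pruned samples of $H$ (Lemma~\ref{lem:prune}).
\item Shorten the list twice, leaving $\polylog\, W$ samples (Lemma~\ref{lem:select}).
\item Replace $H$ by their average.
\end{enumerate}
\item Thin $H$ by small-bias sampling (Lemma~\ref{lem:thin}).
\item Add loops to restore the degrees (Lemma~\ref{lem:walk}).
\end{enumerate}}}
\end{center}

Step 3 is cheap only when the graph is already fairly sparse or the target is fairly dense. Step 2 bridges this gap.

\subsection{Proof of Main Result}

\subsubsection{From Walks to Weighted Graphs}
Let $T=AD^{-1}$. The matrix $L_r=D^{1/2}(I-M^r)D^{1/2}=D-T^rD$ is the Laplacian of the graph with weights $(T^rD)_{uv}$.

\begin{lemma}\label{lem:walk}
\begin{enumerate}
\item In space $O(\Sp(N/\eps))$ one can compute a $\poly(N/\eps)$-bounded graph $H$ and an integer $\zeta\ge1$ with $L_H\approx_\eps\zeta L_r$.
\item Given an integer-weighted graph $H'$ and an integer $\zeta\ge1$ with $L_{H'}\approx_\eps\zeta L_r$, one can compute in logspace a $3\eps$-approximation of the $r$-step walk with at most $n$ more edges.
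\end{enumerate}
\end{lemma}

The proof is routine and appears in Appendix~\ref{app:walk}. It remains to sparsify a $W$-bounded graph. We use the notation of Theorem~\ref{thm:frame} for it.

\subsubsection{Pruned Samples}

\begin{lemma}\label{lem:prune}
Given $\delta\in(0,1/2)$, one can list in space $O(\Sp(W))$ nonnegative integer vectors $s^\omega\in\R^m$, indexed by $\omega\in\{\pm1\}^b$ with $b=O(\log W)$, such that:
\begin{enumerate}
\item each $s^\omega$ has at most $5n/\delta$ nonzero entries;
\item each $Z(s^\omega)$ is $\kappa$-dominated by an explicit matrix, where $\kappa=(K+1)/\delta$;
\item $1-2\delta\le\Ex_\omega s^\omega_e\le1$ for every edge $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Round $\min\{1,\|c_e\|^2+n/m\}$ up to a power of two $p_e$. Then $\sum_ep_e\le4n$ and $\|c_e\|^2\le p_e$. Use $\omega$ to generate pairwise independent indicators $\chi_e$ with means $p_e$. Define the \emph{load} of column $z$ as $\ell_z=\sum_e\chi_eb_{ez}/p_e$. Keep the edge $e$ if
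\[
\chi_e=1,\qquad\sum_za_{ez}\ell_z\le\kappa,\qquad\sum_{e'}\chi_{e'}\le5n/\delta.
\]
Set $s_e^\omega=1/p_e$ for kept edges and $s^\omega_e=0$ for the others. Part 1 is immediate.

Conditioned on $\chi_e=1$, pairwise independence bounds the expectations of the two sums by $K+\|c_e\|^2/p_e\le K+1$ and by $4n+1\le5n$. Markov's inequality gives part 3.

For part 2, the factors $\ell_z$ cancel in the domination inequality, so $Z(s^\omega)$ is dominated by
\[
P_{zz'}=\sum_{e\text{ kept}}\frac{b_{ez}}{p_e\ell_z}\cdot a_{ez'}\ell_{z'}.
\]
Row $z$ sums to at most $\kappa\sum_{e\text{ kept}}b_{ez}/(p_e\ell_z)\le\kappa$.
\end{proof}

\subsubsection{Shortening the List}

\begin{lemma}\label{lem:select}
Let $b=O(\log W)$, $d=O(W\log W)$, and $\kappa,1/\delta\le\polylog\, W$. Suppose we are given $d\times d$ symmetric matrices $F(\omega)$ for $\omega\in\{\pm1\}^b$, each with a matrix that $\kappa$-dominates it, all of bit length $\poly(W)$. In space $O(\Sp(W))$ one can list $2^{b'}$ indices, with repetitions, over which the average of $F$ is within $\delta$ of $\Ex F$ in norm. Here $b'=O((\log\log W)^2)$, and $b'=O(\log\log W)$ if $b\le\sqrt{\log W}$.
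\end{lemma}

\begin{proof}
Choose $\ell=O(\log\log W)$ so that $t=2^\ell$ satisfies $t\ge\log^3W$ and $b\kappa t^{-1/8}\le\delta/\log W$.

\emph{The design.} If $b\le\sqrt{\log W}$, let $q$ be a constant power of two with $e^{\ell/q}\le\sqrt{\log W}$. Otherwise let $q$ be the power of two in $[\ell,2\ell)$. Either way $be^{\ell/q}=O(\log W)$.

Identify $[b]$ with a subset of $\mathbb F_2^{\lceil\log b\rceil}$, and $[q]$ with $\mathbb F_2^{\log q}$. A linear map $g:\mathbb F_2^{\lceil\log b\rceil}\to[q]^\ell$ defines sets
\[
S_i=\{(h,g(i)_h):h\in[\ell]\}\subseteq[\ell]\times[q].
\]
The size of $S_i\cap S_j$ is the number of zero blocks of $g(i+j)$. For random $g$ and a nonzero argument, two to the power of this number has mean $(1+1/q)^\ell\le e^{\ell/q}$. Summing over all nonzero arguments, some $g$ satisfies
\begin{equation}\label{eq:design}
\sum_{i\ne j}2^{|S_i\cap S_j|}\le2be^{\ell/q}=O(\log W)\qquad\text{for every }j.
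\end{equation}
The map has $\poly(\log\log W)$ bits, so we find it by exhaustive search.

\emph{The list.} Let $k=\lceil C\log W/\ell\rceil$ for a large constant $C$, so that $k\le\sqrt t$. Let $\xi:\{0,1\}^\ell\to\{\pm1\}$ be $t^{-k/2}$-biased. Its seed has $O(\log W)$ bits. Put $b'=\ell q$. For each $y\in\{0,1\}^{[\ell]\times[q]}$ we list
\[
\omega(y)=\big(\xi(y|_{S_1}),\dots,\xi(y|_{S_b})\big).
\]

\emph{A good seed exists.} First fix symmetric matrices $B_x$, $x\in\{0,1\}^\ell$, of norm at most $\kappa$, and let $Y=t^{-1}\sum_x\xi(x)B_x$. At most $(kt)^k$ tuples of length $2k$ contain every index an even number of times. Hence
\[
\Ex\tr Y^{2k}\le d\kappa^{2k}\big((k/t)^k+t^{-k/2}\big)\le2d\kappa^{2k}t^{-k/2},
\]
and so
\begin{equation}\label{eq:onebit}
\Pr[\|Y\|>\kappa t^{-1/8}]\le2dt^{-k/4}\le2dW^{-C/4}.
\end{equation}

Revealing the coordinates of $\omega$ one at a time gives
\[
F(\omega)-\Ex F=\sum_{j=1}^b\omega_jD_j(\omega_1,\dots,\omega_{j-1}),
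\]
where $D_j$ is half the difference of two conditional averages of $F$, so $\|D_j\|\le\kappa$. Consider term $j$ at $\omega(y)$. Fix $y$ outside $S_j$ and average over $x=y|_{S_j}$. Each $\omega(y)_i$ with $i<j$ is now a Boolean function $\phi_i$ of the bits of $x$ in $S_i\cap S_j$. The average therefore has the form of $Y$, with $B_x=D_j(\phi_1(x),\dots,\phi_{j-1}(x))$.

By \eqref{eq:design}, there are only $W^{O(1)}$ possible choices of $j$ and $(\phi_i)_{i<j}$. The exponent does not depend on $C$, and the set of choices does not depend on $\xi$. For large $C$, a union bound over \eqref{eq:onebit} gives a seed for which all these averages have norm at most $\kappa t^{-1/8}$. For that seed, the error $Z=\Ex_yF(\omega(y))-\Ex F$ has norm at most $b\kappa t^{-1/8}\le\delta/\log W$.

\emph{Finding a seed.} For every seed, $Z$ is $2\kappa$-dominated by an explicit matrix. Let $k'=\lceil\log W/\log\log W\rceil$. The good seed has $\tr Z^{2k'}\le d\delta^{2k'}/W^2\le\delta^{2k'}/2$. We take the first seed accepted by Lemma~\ref{lem:test}. The test runs in space $O(\Sp(W))$ because $k'\log(2+2\kappa/\delta)=O(\log W)$.
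\end{proof}

\subsubsection{Thinning}

\begin{lemma}\label{lem:thin}
Let $1\le k\le\lceil\log n\rceil$ and $\mu=(\log W)/\eps$. An $\eps$-sparsifier with integer weights and $O(n^{1+1/k}\eps^{-2}\log n)$ edges can be computed in space $O(\Sp(W)+k\log(\mu m/n))$.
\end{lemma}

\begin{proof}
Let $\delta=\eps/5$, and let $\Lambda=\Theta(n^{1/k}\delta^{-2}\log n)$ be an integer with a large implied constant. Round $\min\{1,\Lambda(\|c_e\|^2+n/m)\}$ up to a power of two $p_e$, so that $\sum_ep_e\le4\Lambda n$. Let $\chi_e$ be the conjunction of $\log(1/p_e)$ random bits reserved for $e$. Put $x_e=\chi_e/p_e-1$.

With uniform bits, the matrices $x_ec_ec_e^T$ satisfy the hypotheses of Proposition~\ref{prop:ineq}(1). Integrating its tail bound and using $k\le\lceil\log n\rceil\le\Lambda$, we get
\[
\Ex\tr Z(x)^{2k}\le n\cdot O\big((\log n)/\Lambda\big)^k\le\delta^{2k}/16.
\]
A conjunction has Fourier $\ell_1$-norm one, so $\|x_e\|_1\le2m/n$. Expanding the trace and applying \eqref{eq:dom},
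\[
\big\|\tr Z(x)^{2k}\big\|_1\le(2m/n)^{2k}\tr\bar Z^{2k}\le d(2Km/n)^{2k}.
\]
Now use bits with bias $\eta=\delta^{2k}/(16d(2Km/n)^{2k})$. Then $\Ex\tr Z(x)^{2k}\le\delta^{2k}/8$ and $\Ex\sum_e\chi_e\le4\Lambda n+\eta m\le5\Lambda n$. By Markov's inequality, some seed has both $\tr Z(x)^{2k}\le\delta^{2k}/2$ and $\sum_e\chi_e\le20\Lambda n$.

Enumerate the seeds, count the edges, and apply Lemma~\ref{lem:test} with $\kappa=Km/n$. For the first seed that passes, output the weights $w_e\chi_e/p_e$. The seed and the test both fit in the stated space.
\end{proof}

\begin{corollary}\label{cor:thin}
Fix $\alpha>0$. An $\eps$-sparsifier with $O(n(\eps^{-2}\log n)^{1+\alpha})$ edges can be computed
\begin{enumerate}
\item in space $O(\Sp(W))$, if $m\le n\mu^{O(1)}$;
\item in space $O(\Sp(W)\log\log W)$, for every $m$.
\end{enumerate}
\end{corollary}

\begin{proof}
For part 1, take $k$ to be the smaller of $\lceil\log n\rceil$ and $\lceil\log n/(\alpha\log(\eps^{-2}\log n))\rceil$. Then $n^{1/k}=O((\eps^{-2}\log n)^\alpha)$. Also $k\log\mu=O(\log W)$, since $\log n/\log\log n=O(\log W/\log\log W)$.

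For part 2, apply Lemma~\ref{lem:thin} with error $\eps/\log W$ for $k=2,4,8,\dots$, as long as $k\le\log n/\log\mu$. Before the round with parameter $k$ we have $m/n\le n^{2/k}\mu^{O(1)}$, so the round takes space $O(\Sp(W))$. After at most $\log\log W$ rounds we have $m\le n\mu^{O(1)}$, and we apply part 1 with error $\eps/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:walk} it suffices to sparsify a $W$-bounded graph, with $W=\poly(N/\eps)$, in space $O(\Sp(W))$. Lemma~\ref{lem:thin} with a large constant $k$ gives size $O(n^{1+\alpha}/\eps^2)$.

Suppose $\eps\ge(\log N)^{-\theta}$, and let $\delta$ be a small constant multiple of $\eps$. Apply Lemma~\ref{lem:prune}. Its part 3 gives $\|Z(\Ex_\omega s^\omega-\mathbf1)\|\le2\delta$.

Apply Lemma~\ref{lem:select} to the matrices $Z(s^\omega)$. This leaves a list indexed by $O((\log\log W)^2)\le\sqrt{\log W}$ bits, so a second application leaves $\polylog\, W$ vectors. Their average $s$ has $n\cdot\polylog\, W$ nonzero entries, and $\|Z(s-\mathbf1)\|\le4\delta$. By Theorem~\ref{thm:frame}(2), the weights $w_es_e$ form a $20\delta$-sparsifier. Their common denominator is $\polylog\, W$.

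Corollary~\ref{cor:thin}(1) now gives the claimed size. We have composed a constant number of algorithms, so the total space is $O(\Sp(W))$.
\end{proof}

\section{Approximations of Linear Size}

In this section $\Sp(W)=\log W\log\log W$. Theorem~\ref{thm:linear} follows by iterating the next lemma.

\begin{lemma}[Partial coloring]\label{lem:color}
Let $H$ be $W$-bounded, and let $\sigma\le1$ be a power of two with $\sigma^2\ge n/m$. In space $\log W\cdot\poly(\log\log W,1/\sigma)$ one can compute $x\in[-1,1]^m$ such that $\|Z(x)\|\le1000\sigma$ and at least $m/8$ entries equal $-1$. The entries have a common denominator $\poly(\log\log W,1/\sigma)$.
\end{lemma}

\subsection{Algorithm Description}
For a large constant $C_0$, set
\[
p=\Big\lceil C_0\log\frac{\log W}\sigma\Big\rceil,\qquad u=125\sigma,\qquad u_t=100\sigma(1+t\gamma^2/20),
\]
where $\gamma$ is the largest power of two with $\gamma\le\sigma^3/p^4$. We only consider times $t\le5/\gamma^2$, so $100\sigma\le u_t\le u$.

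The walk starts at $x_0=0$ and stays in $[-1,1]^m\cap\gamma\mathbb Z^m$. Write $Z_t=Z(x_t)$ and $Y=Z_t/u_t$, and define
\[
\Psi_t=\sum_{j=1}^p\tr Y^{2j},\qquad\Gamma_t=\Psi_t+\sigma^2\big(m-\|x_t\|^2+t\gamma^2m/2\big)\ \ge0.
\]
We maintain two invariants, both true at $t=0$:
\begin{align}
\Gamma_t&\le\sigma^2m(1+t\gamma^2/5),\label{eq:inv1}\\
\|Z_t\|&\le5u+5t\gamma^2\sigma.\label{eq:inv2}
\end{align}
They imply $\Psi_t\le\Gamma_t\le2\sigma^2m$ and $\|Z_t\|\le8u=1000\sigma$. The walk stops once at least $m/4$ coordinates are $\pm1$.

Until then, call an edge \emph{active} if $|x_t(e)|<1$ and
\[
g_e:=\sum_{i=0}^pc_e^TY^{2i}c_e\le12\sigma^2.
\]
Since $\sum_eg_e\le n+\Psi_t\le3\sigma^2m$, at least $m/2$ edges are active. A step chooses signs $\xi_e$ and adds $\gamma\xi_e$ to each active coordinate. Thus
\[
Z_{t+1}=Z_t+\gamma E,\qquad E=\sum_{e\text{ active}}\xi_ec_ec_e^T,\qquad\|E\|\le1.
\]
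Sums over edges in the next two subsections range over active edges.

\subsection{The Bulk of the Spectrum}

\begin{claim}\label{clm:bulk}
If the signs are uniform and pairwise independent, then $\Ex\,\Gamma_{t+1}\le\Gamma_t+0.01\gamma^2\sigma^2m$.
\end{claim}

\begin{proof}
We have $\Ex\|x_{t+1}\|^2\ge\|x_t\|^2+\gamma^2m/2$, so it suffices to bound the increase of $\Psi$. Put $h=\gamma/u_t$ and $\Psi'=\sum_{j=1}^pj\tr Y^{2j}$. Expand $\tr(Y+hE)^{2j}$ in powers of $h$. The linear term has mean zero.

Let $\nu_e(a)=c_e^TY^ac_e$. The quadratic term has mean $h^2j\sum_e\sum_{a+b=2j-2}\nu_e(a)\nu_e(b)$. Since $j=((a+1)+(b+1))/2$, the absolute values of these means sum over $j\le p$ to at most
\[
h^2\sum_e\Big(\sum_{a\le2p-2}|\nu_e(a)|\Big)\Big(\sum_{b\le2p-2}(b+1)|\nu_e(b)|\Big).
\]
For odd $a$ we have $|\nu_e(a)|\le(\nu_e(a-1)+\nu_e(a+1))/2$. So the first factor is at most $2g_e\le24\sigma^2$, and the second is at most $\sum_{i<p}(4i+2)\nu_e(2i)$. Also $\sum_e\nu_e(0)\le n$, and $\sum_e\nu_e(2i)\le\tr Y^{2i}$ for $i\ge1$. The total is therefore at most
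\[
24h^2\sigma^2(2n+6\Psi')\le\gamma^2(0.005\,\sigma^2m+0.015\,\Psi').
\]

By H\"older's inequality, the trace of any word of length $2j$ in $Y$ and $E$ has absolute value at most $\tr Y^{2j}+n$. As $2ph\le1$, the terms of degree at least three contribute, over all $j$, at most
\[
(2ph)^3(\Psi_t+pn)\le24p^4h^3\sigma^2m\le0.001\,\gamma^2\sigma^2m.
\]

Finally, $u_{t+1}/u_t\ge1+\gamma^2/25$. Passing from $u_t$ to $u_{t+1}$ thus multiplies the $j$th trace by at most $1-j\gamma^2/25$. This removes at least $0.04\gamma^2\Psi'$ from the terms of degree zero, which cancels the $\Psi'$ term above.
\end{proof}

\subsection{The Outlying Eigenvalues}
The potential $\Psi_t$ permits a few large eigenvalues. We isolate them with the polynomial
\[
q(\lambda)=\sum_{i\ge p/8}\binom pi y^i(1-y)^{p-i},\qquad y=(\lambda/8u)^2.
\]
On $[-8u,8u]$ it takes values in $[0,1]$. By Hoeffding's inequality, $q\le e^{-p/128}$ when $|\lambda|\le2u$, and $q\ge1/2$ when $4u\le|\lambda|\le8u$. In particular $q(\lambda)^2\le e^{-p/64}(1+(\lambda/u_t)^{2p})$ on the whole interval.

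Let $Q=q(Z_t)$ and $f_e=Qc_e$. Then $\sum_ef_ef_e^T\preceq I$, and every active edge has
\[
\|f_e\|^2\le e^{-p/64}g_e\le\tau:=12e^{-p/64}.
\]
Let $k=\lceil\log(600W^3/\gamma^2)\rceil=O(\log W)$, and define
\[
F=QE^2Q-\sum_e\|c_e\|^2f_ef_e^T,\qquad\mathcal T=\tr(QEQ)^{2k}+\tr F^{2k}.
\]
Call the signs \emph{safe} if $\mathcal T\le(\gamma\sigma^2)^{2k}$.

\begin{claim}\label{clm:safe}
A step with safe signs preserves \eqref{eq:inv2}.
\end{claim}

\begin{proof}
Safety gives $\|QEQ\|\le\gamma\sigma$ and $\|F\|\le\sigma^2$. Since $\|c_e\|^2\le g_e\le12\sigma^2$, we get $\|EQ\|^2\le13\sigma^2$. Let $P$ project onto the eigenvectors of $Z_t$ with $|\lambda|\ge4u$. As $q\ge1/2$ there, $\|PEP\|\le4\gamma\sigma$ and $\|EP\|\le8\sigma$.

Let $B\ge5u$ be the right side of \eqref{eq:inv2}. For a unit vector $v$, put $\beta=\|(I-P)v\|$. Then
\begin{align*}
|v^T(Z_t+\gamma E)v|&\le B(1-\beta^2)+4u\beta^2+4\gamma^2\sigma+16\gamma\sigma\beta+\gamma\beta^2\\
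&\le B+4\gamma^2\sigma+16\gamma\sigma\beta-100\sigma\beta^2\ \le\ B+5\gamma^2\sigma.\qedhere
\end{align*}
\end{proof}

\begin{claim}\label{clm:prob}
There is $\eta$ with $\log(1/\eta)=O(p^2\log W)$ such that $\eta$-biased signs are safe with probability at least $1-\gamma^2/100$.
\end{claim}

\begin{proof}
First let the signs be independent. All vectors below lie in the span of the $c_e$, so Proposition~\ref{prop:ineq}(2) applies. Since $QEQ=\sum_e\xi_ef_ef_e^T$, it gives $\Ex\tr(QEQ)^{2k}\le n(k\tau)^k$.

Next, $F=\sum_{e\ne e'}\xi_e\xi_{e'}\langle c_e,c_{e'}\rangle f_ef_{e'}^T$. Let $E'$ be an independent copy of $E$, and put $y_e=QE'c_e$. By decoupling,
\[
\Ex\tr F^{2k}\le16^k\,\Ex\tr(X^TX)^k,\qquad X=QEE'Q=\sum_e\xi_ef_ey_e^T.
\]
Given $E'$, we have
\[
\sum_e\|f_e\|^2y_ey_e^T\preceq\tau I,\qquad\sum_e\|y_e\|^2f_ef_e^T\preceq\max_e\|y_e\|^2\cdot I.
\]
Moreover $y_e=\sum_{e'}\xi'_{e'}\langle c_{e'},c_e\rangle f_{e'}$ and $\sum_{e'}\langle c_{e'},c_e\rangle^2\|f_{e'}\|^2\le\tau$. So Khintchine's inequality gives $\Ex\|y_e\|^{2k}\le n(k\tau)^k$. Applying it once more to $X$,
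\[
\Ex\tr F^{2k}\le16^k\,nk^k\big(\tau^k+mn(k\tau)^k\big)\le2W^3(16k^2\tau)^k.
\]
For large $C_0$ we have $16k^2\tau\le\gamma^2\sigma^4/2$. This is because $\tau$ decays exponentially in $p$, while $\gamma\ge\sigma^3/(2p^4)$. Hence
\[
\Ex\,\mathcal T\le3W^32^{-k}(\gamma\sigma^2)^{2k}\le\frac{\gamma^2}{200}(\gamma\sigma^2)^{2k}.
\]

Entrywise, $|Z_t|\le\bar Z$. So \eqref{eq:dom} shows that $|Q|$ has norm at most $\Theta:=(1+2(K/8u)^2)^p$. The Fourier $\ell_1$-norms of the entries of $QEQ$ and $F$ are bounded by the entries of $|Q|\bar Z|Q|$ and $|Q|\bar Z^2|Q|$, respectively. Therefore $\|\mathcal T\|_1\le2d(\Theta K)^{4k}$. Since $\log(K/\sigma)=O(p)$, a bias $\eta=2^{-O(p^2k)}$ keeps $\Ex\,\mathcal T$ below twice the bound above. Markov's inequality finishes the proof.
\end{proof}

\subsection{Analysis of Space Complexity}

\begin{proof}[Proof of Lemma~\ref{lem:color}]
Draw the signs from a space that is both pairwise independent and $\eta$-biased. Since $\Gamma_{t+1}\ge0$, Claims~\ref{clm:bulk} and~\ref{clm:prob} show that some safe seed has
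\[
\Gamma_{t+1}\le\frac{\Gamma_t+0.01\gamma^2\sigma^2m}{1-\gamma^2/100}\le\Gamma_t+\gamma^2\sigma^2m/5.
\]
We take the first such seed. By Claim~\ref{clm:safe}, both invariants persist. Because $\Gamma_t\ge\sigma^2t\gamma^2m/2$, invariant \eqref{eq:inv1} forces $t\gamma^2\le10/3$. So the walk stops within $4/\gamma^2$ steps. Negating $x$ if necessary, at least $m/8$ entries equal $-1$.

A step stores a seed of $O(p^2\log W)$ bits. It evaluates $g_e$, $\Gamma_{t+1}$ and $\mathcal T$ exactly by repeated squaring, in space $O(\log W\log(kp))=O(p\log W)$. Its output has length $\poly(W)$. Composing all steps takes space $O(p^2\gamma^{-2}\log W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By Lemma~\ref{lem:walk} it suffices to sparsify a $W$-bounded graph with $W=\poly(N/\eps)$. Corollary~\ref{cor:thin}(2), with error $\eps/4$, first leaves $m_0\le n\mu^{O(1)}$ edges, where $\mu=(\log W)/\eps$. Fix $I=O(\log\mu)$ with $(7/8)^Im_0\le n$, and let $C$ be a large constant.

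While the current graph has $m_i>C^2n/\eps^2$ edges, round $\max\{\sqrt{n/m_i},\ \eps/(CI)\}$ up to a power of two $\sigma_i$. Compute the edge vectors of the current graph, apply Lemma~\ref{lem:color}, and replace each weight $w_e$ by $w_e(1+x_e)$. This gives a $5000\sigma_i$-sparsifier with $m_{i+1}\le7m_i/8$ edges, so there are at most $I$ phases.

The numbers $\sqrt{n/m_i}$ grow geometrically and stay below $\eps/C$. Hence $\sum_i\sigma_i\le34\eps/C$, and the total error is at most $\eps$ for large $C$.

Clearing denominators multiplies the weights by $\mu^{O(1)}$ per phase. So all graphs are $W'$-bounded with $\log W'=O(\log W+\log^2\mu)$. Each phase takes space $\log W'\cdot\poly(\log\log W',I/\eps)$, and composing the phases gives the theorem.
\end{proof}

\section{Corollaries}

\subsection{Random Walks}
Let $\Phi_r(S)$ be the probability that a stationary walk, conditioned on starting in $S$, is outside $S$ after $r$ steps. It equals $v^T(I-M^r)v/v^Tv$ for $v=D^{1/2}1_S$ \cite{MRSV19}. Our outputs have degrees proportional to those of $G$. So in one sparse graph, the one-step conductance of every set $S$ is within a factor $1\pm\eps$ of $\Phi_r(S)$.

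The size in Theorem~\ref{thm:linear} is optimal for every $r\ge1$ and $\eps\ge n^{-1/2}$. Let $G$ be the complete graph with loops, so that all entries of $M^r=M$ equal $1/n$. Any $\eps$-approximation is regular, and its transition matrix is within $\eps$ of $M$ in norm. Each column has sum one and squared norm at most $1/n+\eps^2$. It therefore has at least $1/(2\eps^2)$ nonzero entries.

\subsection{Graph Sparsification}
For $r=1$ our outputs are reweighted subgraphs of $G$, apart from the loops.

\begin{corollary}
Fix $\alpha>0$. An $\eps$-sparsifier of a multigraph with $O(n(\eps^{-2}\log n)^{1+\alpha})$ edges can be found in deterministic $\mathbf{NC}$ for every $\eps$. It can be found in deterministic logspace for $\eps\ge1/\polylog\, N$.
\end{corollary}

\begin{proof}
The second claim is Theorem~\ref{thm:main}. For the first, we may assume $\eps\ge1/n$. Corollary~\ref{cor:thin}(2) then has $O(\log\log N)$ rounds. Each round tries polynomially many seeds, which can be done in parallel, and uses only rational arithmetic, matrix inversion and matrix powering. This argument does not use Theorem~\ref{thm:bpl}.
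\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:walk}}\label{app:walk}

\begin{proof}
\emph{Part 1.} For $r=0$ take the empty graph, so assume $r\ge1$. The nonzero edge weights of $L_2$ are at least $1/N$, so its nonzero eigenvalues are at least $N^{-3}$. Those of $I-M^2=D^{-1/2}L_2D^{-1/2}$ are then at least $N^{-4}$. Hence every eigenvalue $\lambda\ne\pm1$ of $M$ has $|\lambda|\le1-N^{-4}/2$. It follows that the nonzero eigenvalues of $I-M^r$, and of $L_r$, are at least $N^{-4}/2$.

Let $r_0=\lceil32N^4/\eps\rceil$. Then $|\lambda|^{r_0}\le\eps/16$ for $\lambda\ne\pm1$. If $r>r_0$, replace $r$ by whichever of $r_0,r_0+1$ has the same parity. This changes each eigenvalue of $I-M^r$ by a factor within $1\pm\eps/4$. It requires reading only $O(\log r_0)$ bits of $r$ and checking whether there are more.

Let $\eta=\Theta(\eps/N^5)$ be a power of two with $\eta\le\eps/(24N^5)$. Estimate each off-diagonal weight $(T^rD)_{uv}$ in space $O(\Sp(N/\eps))$. Round it to a nonnegative multiple of $\eta$ that is at most the true value and within $3\eta$ of it. Let $\hat L$ be the resulting Laplacian.

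The difference $L_r-\hat L$ is a Laplacian with $0\preceq L_r-\hat L\preceq L_r$, so it vanishes on the kernel of $L_r$. Its norm is at most $3\eta n\le\eps N^{-4}/8$. Thus $L_r-\hat L\preceq(\eps/4)L_r$. Multiply the rounded weights by $\zeta=1/\eta$.

\emph{Part 2.} After scaling we may assume $\zeta\ge1/\eps$. Let $\zeta'=\lceil(1+\eps)\zeta\rceil\le(1+2\eps)\zeta$. The degree of $v$ in $H'$ is at most $(1+\eps)\zeta(L_r)_{vv}\le\zeta'D_{vv}$. Add loops to make it exactly $\zeta'D_{vv}$. The resulting multigraph has normalized Laplacian $D^{-1/2}L_{H'}D^{-1/2}/\zeta'$. This lies between $\frac{1-\eps}{1+2\eps}(I-M^r)$ and $I-M^r$, so the error is at most $3\eps$.
\end{proof}

\end{document}
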